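\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}

\newcommand{\bbA}{\mathbb A}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\LL}{\mathbb L}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\sA}{\mathcal A}
\newcommand{\sD}{\mathcal D}
\newcommand{\sG}{\mathcal G}
\newcommand{\sK}{\mathcal K}
\newcommand{\sN}{\mathcal N}
\newcommand{\sO}{\mathcal O}
\newcommand{\sT}{\mathcal T}
\newcommand{\sW}{\mathcal W}
\newcommand{\sX}{\mathcal X}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fT}{\mathfrak T}
\newcommand{\fr}{\mathfrak r}
\newcommand{\Ibar}{\overline{\mathcal I}}
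\newcommand{\Sbar}{\overline{\Sigma}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ord}{\mathrm{ord}}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{A short proof of the orbifold degeneration formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the degeneration formula of Abramovich and Fantechi
for Gromov--Witten invariants of orbifolds, in its full generality. The main
simplification is that the compatibility of the obstruction theories with the
diagonal is never checked: Fulton's Segre class formula makes it unnecessary.
The multiplicities in the formula come from counting isomorphisms between two
cyclic covers.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection{Degeneration formulas and their proofs}
The degeneration formula computes the Gromov--Witten invariants of a
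transversal union $W_0=X_1\sqcup_DX_2$ from the relative invariants of
$(X_1,D)$ and $(X_2,D)$. It is due to A.-M. Li and Ruan \cite{LR} and to Ionel
and Parker \cite{IP} in symplectic geometry, and to Jun Li \cite{Li1,Li2} in
algebraic geometry. Abramovich and Fantechi \cite{AF} rebuilt the algebraic
theory on transversal maps to twisted targets, and proved the formula for
Deligne--Mumford stacks. The algebraic proofs, including ours, have three steps.
\begin{itemize}
\item[Step 1] Decompose the virtual class according to the ways of cutting a
map in two.
\item[Step 2] Count the ways of gluing two halves which match along $D$.
\item[Step 3] Show that the virtual class of the glued maps is obtained from
those of the halves by pulling back along a diagonal.
\end{itemize}
Step 1 amounts to reading off the multiplicities of a normal crossings divisor.
The work lies in the other two steps.

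\subsection{The method}
Step 3 is usually deduced from \cite[Proposition 5.10]{BF}, which asks for a
morphism of distinguished triangles
\[
\xymatrix{
v^*\EE_{\mathrm{halves}}\ar[r]\ar[d]&\EE_{\mathrm{glued}}\ar[r]\ar[d]
 &\sN^\vee[1]\ar[r]\ar[d]&v^*\EE_{\mathrm{halves}}[1]\ar[d]\\
v^*\LL_{\mathrm{halves}}\ar[r]&\LL_{\mathrm{glued}}\ar[r]
 &\LL_v\ar[r]&v^*\LL_{\mathrm{halves}}[1]}
\]
in which all vertical arrows are prescribed. Here $v$ is the cutting morphism
and $\sN$ is the normal bundle of the diagonal. The first square expresses the
naturality of the Kodaira--Spencer class. The other two are harder, because
cones are not functorial. Abramovich and Fantechi refer to
\cite[Appendix]{ACW} for the verification, and Kim, Lho and Ruddat \cite{KLR}
carry out its logarithmic counterpart in detail.

We check only the first square. The axioms of a triangulated category then
supply \emph{some} third vertical arrow, which is automatically an obstruction
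theory for $v$. We do not need to know whether it is the prescribed one. Since
$v$ is unramified, either arrow merely embeds an ordinary cone in the vector
bundle $\sN$, and by Fulton's formula the intersection of a cone with the zero
section does not depend on the embedding. This is Proposition \ref{P:key}.

Step 2 becomes shorter as well. In \cite{AF} the gluing is described through
evaluation maps to the rigidified inertia stack of the universal twisted
divisor. The diagonal of that stack is then compared with the one in the
formula, through a study of inertia stacks of root stacks. We use none of
these objects. A gluing at a node of contact order $c$ is an isomorphism
between two copies of a cyclic cover of degree $c$, so there are $c$ gluings.
This is Proposition \ref{P:glue}.

\subsection{The degeneration formula}

\begin{theorem}[Abramovich--Fantechi]\label{T:main}
\begin{multline*}
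\Big\langle\prod_{i\in N}\tau_{m_i}(\gamma_i)\Big\rangle^{W_0}_{\beta,g}
=\sum_{\eta\in\Omega}\frac{\prod_{j\in M}d_j}{|M|!}
 \sum_{(\delta_j)\in F^M}(-1)^\epsilon\\
\cdot\Big\langle\prod_{i\in N_1}\tau_{m_i}(\gamma_i)\,\Big|
 \prod_{j\in M}\delta_j\Big\rangle^{(X_1,D)}_{\Xi_1}
\Big\langle\prod_{i\in N_2}\tau_{m_i}(\gamma_i)\,\Big|
 \prod_{j\in M}\tilde\delta_j^\vee\Big\rangle^{(X_2,D)}_{\Xi_2}.
\end{multline*}
\end{theorem}

\subsubsection{Guide to the left hand side}
\begin{enumerate}
\item The stacks $X_1,X_2$ are smooth and meet transversally along a smooth
divisor $D$. Their union $W_0$ is a proper Deligne--Mumford stack whose coarse
space is projective. We fix a trivialization of $N_{D/X_1}\otimes N_{D/X_2}$.
No smoothing of $W_0$ is required, and $D$ may be disconnected.
\item We fix a genus $g$, a curve class $\beta$, and a set
$N=\{1,\dots,n\}$ of markings with prescribed orders of stabilizers. For
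$i\in N$ we fix an integer $m_i\ge0$ and a class
$\gamma_i\in H^*(\Ibar(W_0))$ which is either even or odd. Here $\Ibar$
denotes the rigidified inertia stack.
\item We fix an arbitrary twisting choice $\fr$, and let $\sK$ be the stack of
$\fr$-twisted stable maps from connected curves to expansions of $W_0$ with
these data (Section \ref{S:maps}). The left hand side is the integral of
$\prod_{i\in N}\psi_i^{m_i}\ev_i^*\gamma_i$ over $[\sK]^\vir$.
\end{enumerate}

\subsubsection{Guide to the right hand side}
\begin{enumerate}
\item The set $\Omega$ consists of the splittings $\eta=(\Xi_1,\Xi_2)$ of the
discrete data (Definition \ref{D:splitting}). A splitting includes a partition
$N=N_1\sqcup N_2$ and a set $M$ of points of contact with $D$, with
intersection multiplicities $d_j$.
\item The set $F$ is a homogeneous basis of $H^*(\Ibar(D))$. The classes
$\tilde\delta^\vee$ form the dual basis for the Chen--Ruan pairing: for
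$\delta,\delta'\in F$ the integral
$\int_{\Ibar(D)}\ord^{-1}\,\iota^*\tilde\delta^\vee\cdot\delta'$ is $1$ if
$\delta=\delta'$ and $0$ otherwise. Here $\ord$ is the order of the band and
$\iota$ is the involution inverting it.
\item The stack $\sK_a$, for $a=1,2$, parametrizes $\fr$-twisted stable maps of
type $\Xi_a$ to expansions of $(X_a,D)$, with possibly disconnected source.
The first bracket is the integral of
$\prod_{i\in N_1}\psi_i^{m_i}\ev_i^*\gamma_i\prod_{j\in M}\ev_j^*\delta_j$
over $[\sK_1]^\vir$, and the second is defined in the same way on $\sK_2$.
\item The sign $(-1)^\epsilon$ is the one produced by reordering
\[
\prod_{i\in N}\gamma_i\prod_{j\in M}\delta_j\tilde\delta_j^\vee
\qquad\text{into}\qquad
\prod_{i\in N_1}\gamma_i\prod_{j\in M}\delta_j
\prod_{i\in N_2}\gamma_i\prod_{j\in M}\tilde\delta_j^\vee .
\]
\end{enumerate}

\subsection{Other approaches}
The closest earlier proof is that of \cite[Section 5]{AF}. The twisting method
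is theirs, and our use of pushouts and of the normalization sequence follows
them and \cite{AGV}. The two multiplicities in Lemma \ref{L:target} were found
in \cite{AF,ACFW}; we include a proof. A symplectic treatment of the orbifold
case is in \cite{CLSZ}.

For varieties there are logarithmic proofs by Q. Chen \cite{Chen} and by Kim,
Lho and Ruddat \cite{KLR}, whose cycle formula has the same shape as our
Theorem \ref{T:cycle}. The various theories are compared in \cite{AMW}. See
\cite{Ran} for a survey of more general degenerations.

\subsection{Earlier uses of Segre classes}
Proposition \ref{P:key} combines known ingredients: Manolache's construction of
a relative obstruction theory as a cone \cite[Construction 3.13]{Man}, the
functoriality of virtual pullbacks \cite{KKP,Man}, and
\cite[Proposition 6.1(a)]{Fulton}. Siebert \cite{Siebert} used Segre classes to
show that the virtual class of an embeddable space does not depend on the
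morphism to the cotangent complex; see also \cite{DKO}. Kuhn
\cite[Section 4.2]{Kuhn} used an independence statement of this kind in a
degeneration formula for sheaves on surfaces. Here the principle is applied
only to an unramified morphism, where it needs neither an embedding nor a
global resolution.

\subsection{Outline of the paper}
Section \ref{S:maps} recalls the definitions. Section \ref{S:key} proves the
comparison result for virtual classes, and Section \ref{S:formula} proves the
formula, first for cycles. The general results that we quote on virtual
pullbacks and on stacks are stated in Appendix \ref{S:quoted}.

From \cite{AF} we take the definitions of the two sides of the formula,
together with the two facts without which they would be undefined: the moduli
stacks are proper Deligne--Mumford stacks, and they carry the perfect
obstruction theories recalled in Section \ref{SS:obs}. No other result of that
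paper is used.

\subsection{Conventions}
The base field is $\CC$. Chow groups and cohomology have rational coefficients.
Local statements refer to the \'etale topology. Pullbacks, restrictions and
duals of complexes are derived. The letter $a$ always stands for $1$ or $2$.

\'Etale morphisms are of Deligne--Mumford type but need not be representable.
The degree of a proper \'etale morphism is the sum of $1/|\Aut|$ over the
points of a geometric fiber.

The stacks of expansions have affine stabilizers. We tacitly replace them by
sufficiently large open substacks of finite type, so that the intersection
theory of \cite{Kresch} applies.

\section{Expansions and transversal maps}\label{S:maps}

This section recalls the objects in the statement, following
\cite[Sections 2--4 and Appendix C]{AF}.

\subsection{Expansions}
Put $L=N_{D/X_1}$ and $\PP=\PP_D(L\oplus\sO)$. Consider a chain
\[
X_1\sqcup_D\PP\sqcup_D\dots\sqcup_D\PP\sqcup_DX_2
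\]
with $k\ge0$ copies of $\PP$. An \emph{expansion} of $W_0$ with indices
$r_0,\dots,r_k$ is obtained by taking a root of order $r_\ell$ of the $\ell$-th
copy of $D$ in both adjacent pieces. The pieces then meet along
\emph{splitting divisors} $\sD_\ell$, where $\sD_\ell\to D$ is the gerbe of
$r_\ell$-th roots of $L$. The normal bundle of $\sD_\ell$ on the side of $X_1$
is the tautological root, and on the side of $X_2$ it is the dual of that root.
Cutting along $\sD_\ell$ gives expansions of the pairs $(X_1,D)$ and $(X_2,D)$,
each with \emph{boundary divisor} $\sD_\ell$.

Let $\fT$ be the stack of expansions of $W_0$, and $\sT_r$ the stack of
expansions of a pair with boundary index $r$, as defined in
\cite[Section 2]{ACFW}. We use only their standard charts. Without twisting
these are Jun Li's models \cite[Sections 1 and 4]{Li1}. In general the stacks
are stacks of chains of twisted rational curves \cite[Section 3]{ACFW}, and
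twisting a node to order $r$ replaces its smoothing parameter by an $r$-th root
\cite[1.10]{Olsson}. Explicitly:
\begin{itemize}
\item[(E1)] An expansion of $W_0$ has a miniversal deformation over
\[
U=\{s_0^{r_0}\cdots s_k^{r_k}=0\}\subset\bbA^{k+1}.
\]
Near $\sD_\ell$ this family is locally smooth over $\{\xi_1\xi_2=s_\ell\}$. The
action on the parameters $s_\ell$ identifies the automorphism group of the
expansion with
$G=\{\lambda_0^{r_0}\cdots\lambda_k^{r_k}=1\}\subset\Gm^{k+1}$.
\item[(E2)] For an expansion of a pair with $k$ splitting divisors, the same
holds with $\bbA^k$ and $\Gm^k$ in place of $U$ and $G$.
\end{itemize}
In particular $\fT$ and $\sT_r$ have pure dimension $0$, and $\sT_r$ is smooth.

\subsection{Transversal maps}

\begin{definition}
Let $C$ be a proper twisted curve, with balanced nodes and marked gerbes, and
let $\sW$ be an expansion of $W_0$ or of a pair. A representable morphism
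$\varphi:C\to\sW$ is \emph{transversal} if
\begin{enumerate}
\item each point over a splitting divisor is a node, and $\xi_1,\xi_2$ pull
back to coordinates on its two branches;
\item each point over the boundary divisor is a marking, and a local equation
of the divisor pulls back to a coordinate there.
\end{enumerate}
The markings in (2) are called \emph{roots}, and the others \emph{legs}.
\end{definition}

\subsubsection{Contact orders}
Let $x\in C$ lie over a splitting or boundary divisor $\sD$ of index $r$, and
let $y$ be its image in $D$. The cyclic group $\Aut(x)$ embeds in
$\Aut(\varphi(x))$, which is an extension of $\Aut(y)$ by $\bmu_r$. The
\emph{index} $f_x$ is the order of the image of $\Aut(x)$ in $\Aut(y)$. The
\emph{contact order} is $c_x=[\bmu_r:\bmu_r\cap\Aut(x)]$. Thus
\begin{equation}\label{E:order}
|\Aut(x)|=rf_x/c_x .
\end{equation}
This is the usual contact order of the untwisted map: if $\xi$ is an equation
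of $\sD$, then $\xi^r$ is an equation of $D$, while $\xi^{r/c_x}$ is a
coordinate on the untwisted branch. The \emph{intersection multiplicity} is
$d_x=c_x/f_x$.

A \emph{twisting choice} $\fr$ assigns to each finite multiset of positive
integers a positive common multiple of its members. A transversal map is
\emph{$\fr$-twisted} if the index of each splitting or boundary divisor is the
value of $\fr$ on the contact orders over that divisor. It is \emph{stable} if
it has finitely many automorphisms, where automorphisms may also act on the
expansion.

\begin{definition}\label{D:splitting}
A \emph{type} $\Xi$ for $(X_a,D)$ is a finite set of vertices, which index the
connected components of the source. Each vertex $w$ carries a genus, a curve
class $\beta(w)$ on $X_a$, labelled legs with orders of stabilizers, and
labelled roots $j$ with indices $f_j$ and contact orders $c_j$. Put
$d_j=c_j/f_j$.

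A \emph{splitting} is a pair $\eta=(\Xi_1,\Xi_2)$ of types for $(X_1,D)$ and
$(X_2,D)$. Their legs form a partition $N=N_1\sqcup N_2$ of the given markings.
The roots of both are labelled by $M=\{n+1,\dots,n+|M|\}$, with the same $f_j$
and $c_j$. We require that
\begin{itemize}
\item[(A)] joining roots with equal labels gives a connected graph of total
genus $g$ and total class $\beta$;
\item[(B)] the $d_j$ at each vertex $w$ add up to $\beta(w)\cdot D$.
\end{itemize}
We write $\Omega$ for the set of isomorphism classes of splittings, and
$r(\eta)=\fr(\{c_j\}_{j\in M})$.
\end{definition}

By (A) a splitting has no nontrivial automorphisms. One of the $\Xi_a$ may be
empty, and then $\sK_a$ is a point. Condition (B) holds for the type of any
transversal map. Indeed, let $b_\ell$ be the sum of the $d_x$ over those points
of a connected component which lie over $\sD_\ell$. The pullback of
$\sO_{X_a}(D)$ has degree $b_0$ on the part of that component in $X_a$, and
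degree $b_\ell-b_{\ell-1}$ on the part in the $\ell$-th copy of $\PP$. The sum
telescopes.

\subsubsection{Insertions}\label{SSS:insertions}
The stack $\Ibar(D)$ parametrizes representable morphisms to $D$ from gerbes
banded by some $\bmu_f$. It is smooth and proper \cite[Section 3]{AGV}. A
marked gerbe is banded by the action of its stabilizer on the tangent line of
the curve. For a root $\Sigma_j$, the morphism $\Sigma_j\to D$ factors through
a representable morphism $\Sbar_j\to D$ from the quotient gerbe banded by
$\bmu_{f_j}$. This defines $\ev_j:\sK_a\to\Ibar(D)$. A leg maps representably
to $W_0$, which defines $\ev_i$ with values in $\Ibar(W_0)$.

The class $\psi_i$ is the first Chern class of the cotangent line of the coarse
curve at the $i$-th leg. In \cite{AF} one first stabilizes the map to $W_0$ or
$X_a$, but this changes nothing near a leg. Indeed, a component which becomes
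unstable covers a fiber of some $\PP\to D$, so it has a node or a root over
each end of that fiber. Hence only chains of rational bridges without legs are
contracted.

\subsection{Obstruction theories}\label{SS:obs}
Let $\sW\to T$ be a family of expansions of $W_0$ or of a pair. Let $S$ be a
stack over $T$, and let $C\to\sW_S$ be a family of transversal maps with
projection $p:C\to S$. The divisor of legs defines a morphism from $C$ to
$\sA=[\bbA^1/\Gm]$. Since $\sW$ is flat over $T$, the transitivity triangle of
\begin{equation}\label{E:chain}
C\longrightarrow\sW_S\times\sA\longrightarrow\sW\times\sA
\end{equation}
gives a \emph{Kodaira--Spencer class}
\[
\kappa:\FF\longrightarrow p^*\LL_{S/T},\qquad
\FF:=\LL_{C/\sW_S\times\sA}[-1].
\]
The complex $\FF$ is perfect. Put $p_!\FF=(Rp_*\FF^\vee)^\vee$. This commutes
with base change, and the projection formula gives
\begin{equation}\label{E:adjoint}
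\operatorname{Hom}(p_!\FF,\LL_{S/T})=H^0(C,\FF^\vee\otimes p^*\LL_{S/T})
=\operatorname{Hom}(\FF,p^*\LL_{S/T}).
\end{equation}
For $\sK\to\fT$ and for $\sK_a\to\sT_{r(\eta)}$, the morphism
$p_!\FF\to\LL_{S/T}$ corresponding to $\kappa$ is the perfect obstruction
theory of \cite[Appendix C]{AF}, where $\FF[1]$ is denoted $\LL_\Box$. It
defines the virtual classes in Theorem \ref{T:main}.

\begin{lemma}\label{L:natural}
Let $T',\sW',S',C'$ be a second such family, with compatible morphisms to
$T,\sW,S,C$ under which the legs pull back to the legs. Suppose that
$C'=C\times_{\sW_S}\sW'_{S'}$ and that this fiber product is Tor-independent.
Then $\FF'=\FF|_{C'}$, and $\kappa'$ is $\kappa|_{C'}$ followed by the pullback
of $\LL_{S/T}|_{S'}\to\LL_{S'/T'}$.
\end{lemma}

\begin{proof}
The transitivity triangle is functorial in the sequence \eqref{E:chain}, and
the cotangent complex commutes with Tor-independent base change.
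\end{proof}

The lemma applies to any base change in $S$ and $T$, because $C$ and $\sW_S$
are flat over $S$.

\section{Virtual classes and diagonals}\label{S:key}

\subsection{Cones in a vector bundle}
The following is \cite[Example 4.1.8 and Proposition 6.1(a)]{Fulton}. We recall
the argument to make plain that it works on stacks.

\begin{lemma}[Fulton]\label{L:Fulton}
Let $\mathsf C$ be a cone of pure dimension over a Deligne--Mumford stack $V$,
embedded as a closed subcone of a vector bundle $\sN$. Then the class
$0_{\sN}^![\mathsf C]\in A_*(V)$ does not depend on the embedding.
\end{lemma}

\begin{proof}
Let $\pi:\PP(\mathsf C\oplus1)\to V$ be the projection. The zero section of
$\sN$ is cut out in $\PP(\sN\oplus1)$ by a regular section of the universal
quotient bundle $Q$. Hence
\[
0_{\sN}^![\mathsf C]
=\pi_*\big(c_{\mathrm{top}}(Q)\cap[\PP(\mathsf C\oplus1)]\big).
\]
On $\PP(\mathsf C\oplus1)$ we have $c(Q)=\pi^*c(\sN)/c(\sO(-1))$, which does
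not involve the embedding.
\end{proof}

\subsection{Comparison of virtual classes}
Consider a diagram of Deligne--Mumford stacks of finite type, with cartesian
square,
\begin{equation}\label{E:diagram}
\vcenter{\xymatrix{
Y'\ar[r]^q&P\ar[r]^u\ar[d]&Y\ar[d]\\
&Z\ar[r]^\Delta&Z'.}}
\end{equation}
Assume that $q$ is \'etale, that $Z$ and $Z'$ are smooth, and that $\Delta$ is
representable and unramified. Then $\Delta$ is a regular local embedding and
has a Gysin map $\Delta^!$ \cite{Vistoli}. Let $\sN$ be the pullback to $Y'$ of
its normal bundle, and put $v=u\circ q$. Finally let $Y\to T$ be a morphism to
a pure-dimensional algebraic stack of finite type with affine stabilizers.

\begin{proposition}\label{P:key}
Let $\EE\to\LL_{Y/T}$ and $\EE'\to\LL_{Y'/T}$ be perfect obstruction theories.
Suppose that there is a commutative square
\begin{equation}\label{E:square}
\vcenter{\xymatrix{
v^*\EE\ar[r]^\alpha\ar[d]&\EE'\ar[d]\\
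v^*\LL_{Y/T}\ar[r]&\LL_{Y'/T}}}
\end{equation}
such that the cone of $\alpha$ is isomorphic, in any way, to $\sN^\vee[1]$.
Then
\[
[Y']^\vir=q^*\Delta^![Y]^\vir .
\]
\end{proposition}

\begin{proof}
Complete the square to a morphism of distinguished triangles, by any arrow
$\phi:\sN^\vee[1]\to\LL_v$. We obtain a commutative diagram with exact rows
\[
\xymatrix@C=1.5em{
h^{-1}(\EE')\ar[r]\ar@{->>}[d]&\sN^\vee\ar[r]\ar[d]
 &h^0(v^*\EE)\ar[r]\ar[d]^\simeq&h^0(\EE')\ar[d]^\simeq\\
h^{-1}(\LL_{Y'/T})\ar[r]&h^{-1}(\LL_v)\ar[r]
 &h^0(v^*\LL_{Y/T})\ar[r]&h^0(\LL_{Y'/T}).}
\]
By the four lemma $h^{-1}(\phi)$ is surjective. Also $h^0(\LL_v)=0$, as $v$ is
unramified. So $\phi$ is a perfect obstruction theory for $v$, compatible with
$\EE$ and $\EE'$ by construction. By \ref{A:functorial} we have
$[Y']^\vir=v^!_\phi[Y]^\vir$.

It remains to see that $v^!_\phi[V]=q^*\Delta^![V]$ for every integral closed
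substack $V\subset Y$. Let $\mathsf C$ be the normal cone of the unramified
morphism $V\times_YY'\to V$. Since $q$ is \'etale, $\mathsf C$ is the pullback
of the normal cone of $V\times_YP\to V$. Both classes are therefore of the form
$0_{\sN}^![\mathsf C]$. The first uses the embedding of $\mathsf C$ given by
$\phi$, and the second the embedding given by the local equations of $\Delta$.
They agree by Lemma \ref{L:Fulton}.
\end{proof}

\section{Degeneration formula}\label{S:formula}

\subsection{Setup}
A \emph{split expansion} is an expansion of $W_0$ with a chosen splitting
divisor $\sD$. In a family over $S$ the smoothing parameter of $\sD$ is
required to vanish. Then $\sW=\sX_1\sqcup_\sD\sX_2$, where $\sX_a$ is a family
of expansions of $(X_a,D)$, and $\sD$ is a $\bmu_r$-gerbe over $D\times S$. Let
$\fS=\coprod_r\fS_r$ be the stack of split expansions, decomposed by the index
$r$ of $\sD$.

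Let $\varphi:C\to\sW$ be a family of transversal maps to a split expansion, and
put $C_a=\varphi^{-1}(\sX_a)$ and $\Sigma=\varphi^{-1}(\sD)$. Locally near
$\Sigma$ we have morphisms
\begin{equation}\label{E:local}
C\longrightarrow\sW\longrightarrow\{\xi_1\xi_2=0\}\times S .
\end{equation}
The second is smooth. The composite is \'etale, because it is so on fibers by
transversality and $C$ is flat over $S$. Hence $\Sigma$ is proper and \'etale
over $S$, each $C_a\to\sX_a$ is a family of transversal maps with (unlabelled)
roots $\Sigma$, and $C=C_1\sqcup_\Sigma C_2$.

Once the points of $\Sigma$ are labelled by $M$, the types of the two halves
form a splitting, which is locally constant on $S$. Let $\sK_\eta$ be the stack
of objects of $\sK\times_\fT\fS$ with such a labelling, whose splitting is
$\eta$. It is \'etale over $\sK\times_\fT\fS_{r(\eta)}$, so it inherits a
perfect obstruction theory over $\fS_{r(\eta)}$ and a virtual class. Let
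$\sigma_\eta:\sK_\eta\to\sK$ be the forgetful morphism.

Put $Z=\Ibar(D)^M$, and define $P_\eta$ by the cartesian square
\[
\xymatrix@C=4em{
P_\eta\ar[r]^-u\ar[d]&\sK_1\times\sK_2\ar[d]^{\ev}\\
Z\ar[r]^-{\Delta=(\mathrm{id},\iota)}&Z\times Z.}
\]
An object of $P_\eta$ is a pair of maps $\varphi_1,\varphi_2$, with roots
$\Sigma_{1j}$ and $\Sigma_{2j}$, together with band-inverting isomorphisms
$\bar\theta_j:\Sbar_{1j}\to\Sbar_{2j}$ over $D$.

\subsection{Statement of the formula for cycles}

\begin{theorem}\label{T:cycle}
Cutting defines a proper \'etale morphism $q_\eta:\sK_\eta\to P_\eta$ of degree
$\big(\prod_{j\in M}c_j\big)/r(\eta)$. These stacks are empty for all but
finitely many $\eta$, and in $A_*(\sK)$ we have
\[
[\sK]^\vir=\sum_{\eta\in\Omega}\frac{r(\eta)}{|M|!}\,
\sigma_{\eta*}\,q_\eta^*\,\Delta^!\big([\sK_1]^\vir\times[\sK_2]^\vir\big).
\]
\end{theorem}

The theorem is the conjunction of Propositions \ref{P:split}, \ref{P:glue} and
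\ref{P:compare}, which are the three steps of the introduction.

\subsection{Splitting the target}

\begin{lemma}\label{L:target}\leavevmode
\begin{enumerate}
\item The forgetful morphism $\sigma:\fS\to\fT$ is representable and finite,
and $[\fT]=\sum_rr\,\sigma_*[\fS_r]$.
\item The cutting morphism $\fS_r\to\sT_r\times\sT_r$ is \'etale, and its
geometric fibers are $B\bmu_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Over the chart $U$ of (E1), the stack $\fS$ is the disjoint union of the
hyperplanes $\{s_\ell=0\}$. The $\ell$-th of them lies in $\fS_{r_\ell}$ and
has multiplicity $r_\ell$ in $U$. This proves (1), and shows that $\fS$ is
smooth.

Cutting is bijective on isomorphism classes of geometric points, since both
sides are classified by their sequences of indices. Cutting along $\sD_\ell$
does not affect the smoothing parameters of the other splitting divisors. By
(E1) and (E2) it is therefore an isomorphism on first-order deformations, and
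on automorphisms it is the homomorphism $G\to\Gm^k$ which forgets
$\lambda_\ell$. This homomorphism is surjective with kernel $\bmu_{r_\ell}$.
Both stacks are smooth, so (2) follows.
\end{proof}

\begin{proposition}\label{P:split}
Only finitely many $\sK_\eta$ are nonempty, and
\[
[\sK]^\vir=\sum_{\eta\in\Omega}\frac{r(\eta)}{|M|!}\,
\sigma_{\eta*}[\sK_\eta]^\vir .
\]
\end{proposition}

\begin{proof}
The stack $\sK\times_\fT\fS$ is of finite type. The morphism
$\coprod_\eta\sK_\eta\to\sK\times_\fT\fS$ which forgets the labelling is finite
\'etale, of degree $m!$ over the locus where $\Sigma$ has $m$ points. Now apply
the virtual pullback along $\sK\to\fT$ to Lemma \ref{L:target}(1), using
\ref{A:pullback}.
\end{proof}

\subsection{Counting the gluings}
In the next two subsections $\eta$ is fixed and $r=r(\eta)$.

\begin{proposition}\label{P:glue}
Cutting defines a proper \'etale morphism $q_\eta:\sK_\eta\to P_\eta$ of degree
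$\big(\prod_{j\in M}c_j\big)/r$.
\end{proposition}

\begin{proof}
We drop the stability condition on all maps until the last paragraph.

Fix a split expansion $\sX_1\sqcup_\sD\sX_2$ over a scheme $S$, and transversal
maps $\varphi_a:C_a\to\sX_a$ of type $\Xi_a$. By \ref{A:pushout}, isomorphisms
$\theta_j:\Sigma_{1j}\to\Sigma_{2j}$ over $\sD$ glue $\varphi_1$ and
$\varphi_2$ to a representable map from a nodal curve. The tangent lines of the
two branches at a new node are pulled back from the two normal bundles of
$\sD$, which are dual on each geometric fiber. So $\theta_j$ inverts the band,
the node is balanced, and the glued map is transversal. This construction is
inverse to cutting. The glued map is $\fr$-twisted exactly when both halves
are, since that condition concerns one divisor at a time.

Each $\theta_j$ induces a band-inverting isomorphism $\bar\theta_j$, so we have
a morphism
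\begin{equation}\label{E:lift}
\sK_\eta\longrightarrow P_\eta\times_{\sT_r\times\sT_r}\fS_r .
\end{equation}
Its fiber over an $S$-point is the sheaf of lifts of the given $\bar\theta_j$
to isomorphisms $\theta_j$. We claim that the lifts of $\bar\theta_j$ form a
finite \'etale $S$-scheme of degree $c_j$.

Use $\bar\theta_j$ to identify $\Sbar_{1j}$ and $\Sbar_{2j}$ with one gerbe
$\Sbar$, and put $\sG=\Sbar\times_{D\times S}\sD$. The morphisms
$\Sigma_{aj}\to\sG$ are representable morphisms of proper \'etale gerbes over
$S$. They are therefore finite \'etale covers, and they are constant locally on
$S$. A lift of $\bar\theta_j$ is precisely an isomorphism between these two
covers. So it suffices to count the isomorphisms when $S$ is a point.

By \eqref{E:order}, both $\Sigma_{1j}$ and $\Sigma_{2j}$ are banded by $\bmu_e$
with $e=rf_j/c_j$. Let $\zeta$ generate $\bmu_e$, let $y\in D$ be the image of
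$\Sbar$, and let $h\in\Aut(y)$ be the image of $\zeta$ under $\varphi_1$. Then
$\Sbar=B\langle h\rangle$. If $\chi$ is the character by which $\Aut(y)$ acts
on $L$, then $\sG=BA$ with
\[
A=\{(t,z)\in\langle h\rangle\times\CC^*\ :\ z^r=\chi(t)\}.
\]
This group is abelian of order $rf_j$. An element $(t,z)$ acts by $z$ on the
normal bundle of $\sD$ in $\sX_1$, and by $z^{-1}$ on the normal bundle in
$\sX_2$. By transversality, $\varphi_1$ sends $\zeta$ to $(h,\zeta)\in A$. By
transversality and because $\bar\theta_j$ inverts the band, $\varphi_2$ sends
$\zeta$ to $(h^{-1},\zeta^{-1})$. These two elements generate the same subgroup
$H\subset A$. Both covers are thus isomorphic to the Galois cover $BH\to BA$,
and the number of isomorphisms between them is
\[
|A/H|=rf_j/e=c_j .
\]
This proves the claim. Hence \eqref{E:lift} is finite \'etale of degree
$\prod c_j$. By Lemma \ref{L:target}(2), the morphism $q_\eta$ is \'etale, and
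its geometric fibers are finite groupoids of degree $(\prod c_j)/r$.

The fibers of $u$ are finite as well. It follows that for a glued map $\varphi$
the homomorphism $\Aut(\varphi)\to\Aut(\varphi_1)\times\Aut(\varphi_2)$ has
finite kernel and image of finite index. Here $\Aut(\varphi)$ is the group of
automorphisms preserving the labelling, which has finite index in the full
group. So $\varphi$ is stable if and only if $\varphi_1$ and $\varphi_2$ are,
and we may restore the stability conditions. Then $q_\eta$ is a morphism of
proper stacks, hence proper.
\end{proof}

\subsection{Comparing the virtual classes}

\begin{proposition}\label{P:compare}
We have
$[\sK_\eta]^\vir=q_\eta^*\Delta^!\big([\sK_1]^\vir\times[\sK_2]^\vir\big)$.
\end{proposition}

\begin{proof}
We apply Proposition \ref{P:key} with $Y'=\sK_\eta$, $Y=\sK_1\times\sK_2$ and
$T=\sT_r\times\sT_r$. We take for $\EE$ the direct sum of the obstruction
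theories of the two factors, so that
$[Y]^\vir=[\sK_1]^\vir\times[\sK_2]^\vir$. Since $\fS_r\to T$ is \'etale, the
cotangent complex, the obstruction theory $\EE'$ and the virtual class of
$\sK_\eta$ are the same over $T$ as over $\fS_r$.

Let $\kappa:\FF\to p^*\LL_{\sK_\eta/T}$ be the Kodaira--Spencer class of the
universal map $C\to\sW$ over $\sK_\eta$. By Lemma \ref{L:natural} we have
$\EE'=p_!\FF$, and $\EE'\to\LL_{\sK_\eta/T}$ corresponds to $\kappa$. In
\eqref{E:local} both $C$ and $\sW$ are flat over $\{\xi_1\xi_2=0\}\times S$,
from which $\sX_a$ and $\sD$ are pulled back. So the fiber products
$C_a=C\times_\sW\sX_a$ and $\Sigma=C\times_\sW\sD$ are Tor-independent. This
has two consequences.
\begin{enumerate}
\item By Lemma \ref{L:natural}, the restriction $\kappa|_{C_a}$ is the
Kodaira--Spencer class of $C_a\to\sX_a$. By the same lemma, the latter is
induced by the class of the universal map over $\sK_a$.
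\item We have $\FF|_\Sigma=\LL_{\Sigma/\sD}[-1]=\Omega_D|_\Sigma$, because
$\Sigma$ avoids the legs and is \'etale over $\sK_\eta$, and $\sD$ is \'etale
over $D\times\sK_\eta$.
\end{enumerate}

Tensor the sequence
$0\to\sO_C\to\sO_{C_1}\oplus\sO_{C_2}\to\sO_\Sigma\to0$ with $\FF^\vee$, push
forward, and dualize. Writing $p$ for all the projections to $\sK_\eta$, we get
a distinguished triangle
\[
p_!(\FF|_\Sigma)\longrightarrow p_!(\FF|_{C_1})\oplus p_!(\FF|_{C_2})
\stackrel{\alpha}{\longrightarrow}p_!\FF\stackrel{+1}{\longrightarrow}.
\]
By (1) the middle term is $v^*\EE$. Under \eqref{E:adjoint}, composing with the
$a$-th component of $\alpha$ corresponds to restricting to $C_a$. So (1) also
says that the square \eqref{E:square} commutes on each summand, and hence that
it commutes.

By (2) and \ref{A:tangent}, the first term of the triangle is dual to
\[
p_*(T_D|_\Sigma)\simeq\bigoplus_{j\in M}\ev_j^*T_{\Ibar(D)},
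\]
the pullback of $T_Z$. As $\Delta$ is the graph of an automorphism of $Z$, its
normal bundle is isomorphic to $T_Z$. Thus the cone of $\alpha$ is isomorphic
to $\sN^\vee[1]$, and Proposition \ref{P:key} applies.
\end{proof}

\subsection{End of proof}
We deduce Theorem \ref{T:main} from Theorem \ref{T:cycle}. Cutting changes
nothing near the legs. By \ref{SSS:insertions}, the class
\[
\Theta=\prod_{i\in N}\psi_i^{m_i}\ev_i^*\gamma_i
\]
on $\sK$ and the class given by the same expression on $\sK_1\times\sK_2$ have
the same pullback to $\sK_\eta$. The operator $q_{\eta*}q_\eta^*$ is
multiplication by $(\prod c_j)/r(\eta)$. So Theorem \ref{T:cycle}, the
projection formula and \ref{A:cycle} give
\begin{equation}\label{E:almost}
\int_{[\sK]^\vir}\Theta=\sum_{\eta\in\Omega}\frac{\prod_{j\in M}c_j}{|M|!}
\int_{[\sK_1]^\vir\times[\sK_2]^\vir}\Theta\cdot\ev^*[\Delta],
\end{equation}
where $[\Delta]$ is the Poincar\'e dual of $\Delta_*[Z]$.

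The classes $\delta^\vee=\ord^{-1}\iota^*\tilde\delta^\vee$ form the basis dual
to $F$ for the pairing $\int_{\Ibar(D)}\delta^\vee\cdot\delta'$. The diagonal
of $\Ibar(D)$ therefore has class $\sum_\delta\delta\times\delta^\vee$, and the
graph of $\iota$ has class
$\sum_\delta\delta\times\ord^{-1}\tilde\delta^\vee$. The function $\ord$ pulls
back to $f_j$ under $\ev_j$, so
\[
\ev^*[\Delta]=\prod_{j\in M}\frac1{f_j}
\sum_{\delta_j\in F}\ev_j^*\delta_j\times\ev_j^*\tilde\delta_j^\vee .
\]
Substitute this in \eqref{E:almost} and use $c_j/f_j=d_j$. Moving the classes
pulled back from $\sK_1$ to the left produces the sign $(-1)^\epsilon$. Each
integral is then the product of the two brackets in Theorem \ref{T:main}.
\qed

\appendix
\section{Quoted results}\label{S:quoted}

\subsection{Intersection theory}
Stacks in this subsection are of finite type and have affine stabilizers.

\subsubsection{Virtual pullbacks}\label{A:pullback}
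A morphism $\rho:Y\to T$ of Deligne--Mumford type with a perfect obstruction
theory $\EE$ defines maps $\rho^!:A_*(T')\to A_*(Y\times_TT')$ for all
$T'\to T$. The class $\rho^![V]$ is the intersection of the normal cone of
$Y\times_TV\to V$ with the zero section of $h^1/h^0(\EE^\vee)$. For $T$ of pure
dimension, $[Y]^\vir=\rho^![T]$. The maps $\rho^!$ commute with flat pullback
and with projective pushforward, in particular with pushforward along finite
representable morphisms \cite[Theorem 4.1]{Man}. The virtual class of a
product, for the direct sum of the obstruction theories, is the product of the
virtual classes \cite[Sections 5 and 7]{BF}.

\subsubsection{Functoriality}\label{A:functorial}
Suppose that $v:Y'\to Y$, $\rho:Y\to T$ and $\rho\circ v$ have perfect
obstruction theories $\EE_v$, $\EE$ and $\EE'$. If these form a morphism from a
distinguished triangle $v^*\EE\to\EE'\to\EE_v\to v^*\EE[1]$ to the transitivity
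triangle of cotangent complexes, then $(\rho\circ v)^!=v^!\rho^!$
\cite[Theorem 4.8]{Man}.

\subsubsection{Cycle classes}\label{A:cycle}
If the stacks in \eqref{E:diagram} are proper, then for $z\in A_*(Y)$ the
homology class of $u_*\Delta^!z$ is the cap product of $z$ with the pullback of
the Poincar\'e dual of $\Delta_*[Z]$. This is the usual compatibility of Gysin
maps with cycle classes \cite[Section 19.2]{Fulton}, for Deligne--Mumford
stacks and with rational coefficients.

\subsection{Constructions with stacks}

\subsubsection{Pushouts}\label{A:pushout}
Two closed embeddings $\Sigma\to C_1$ and $\Sigma\to C_2$ of algebraic stacks
have a pushout $C_1\sqcup_\Sigma C_2$, which is given on charts by the fiber
product of rings. A morphism from it to an algebraic stack is a pair of
morphisms from $C_1$ and $C_2$ together with a $2$-isomorphism between their
restrictions to $\Sigma$ \cite[Appendix A]{AGV}.

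\subsubsection{The tangent bundle of rigidified inertia}\label{A:tangent}
Let $D$ be a smooth Deligne--Mumford stack, and let $S\to\Ibar(D)$ correspond
to a gerbe $p:\Sbar\to S$ with a morphism to $D$. Then the pullback of
$T_{\Ibar(D)}$ to $S$ is isomorphic to $p_*(T_D|_{\Sbar})$
\cite[Lemma 3.6.1]{AGV}. By the projection formula, this sheaf does not change
when $\Sbar$ is replaced by a gerbe over it.

\end{document}
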